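\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption (A$_p$)}
\newtheorem*{assB}{Assumption (B)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\osmall}{\mathrm{o}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1} (#2).}
\DeclareMathOperator{\diag}{diag}
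\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Large eigenvalues of quantum Rabi models to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a complete asymptotic expansion for the $n$-th eigenvalue of the quantum Rabi model and compute it up to $\ord(n^{-5/4}\ln^2n)$. The error in the three-term formula of Boutet de Monvel and Zielinski, previously bounded by $\ord(n^{-1/2+\varepsilon})$, has exact order $n^{-3/4}\ln n$. We also treat Jacobi matrices with a periodically modulated diagonal and off-diagonal entries of order $k^\gamma$. We remove the smallness hypothesis on the modulation, extend the range $\gamma\le\frac12$ to $\gamma<1$, and obtain the optimal remainder $\ord(n^{-\gamma})$. For the entries $a_1k^\gamma$ we obtain an expansion to all orders.
\end{abstract}
\maketitle

\section{Introduction}
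\subsection{The quantum Rabi model}

The quantum Rabi Hamiltonian $\hat a^\dagger\hat a+a_1(\hat a+\hat a^\dagger)\sigma_1+\rho\sigma_3$ describes a two-level system coupled to one bosonic mode. Here $a_1>0$, $\rho\in\mathbb R$, and $\sigma_1,\sigma_3$ are Pauli matrices. Parity splits it into two Jacobi operators, which differ by the sign of $\rho$. Up to an additive constant they act on $l^2(\mathbb N^*)$ by
\begin{equation}\label{J}
(Ju)(k)=(k+v(k))u(k)+a(k)u(k+1)+a(k-1)u(k-1),\qquad a(0)=0,
\end{equation}
with
\begin{equation}\label{rabi}
v(k)=(-1)^k\rho,\qquad a(k)=a_1\sqrt k.
\end{equation}
For all the entries considered in this paper, $J$ is self-adjoint on $\{u:(ku(k))_k\in l^2\}$, bounded below, and has compact resolvent. We write $\lambda_1(J)\le\lambda_2(J)\le\dots$ for its eigenvalues. Put
\[
\vartheta_n\coloneqq4a_1\sqrt n-\frac\pi4,\qquad\varrho_n\coloneqq\frac{(-1)^n\rho}{\sqrt{2\pi a_1}}\,n^{-1/4}.
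\]
Boutet de Monvel and Zielinski \cite[Theorem 1.1]{BZ} proved that for every $\varepsilon>0$
\begin{equation}\label{BZ}
\lambda_n(J)=n-a_1^2+\varrho_n\cos\vartheta_n+\ord(n^{-1/2+\varepsilon}).
\end{equation}
We continue this formula to all orders.

\begin{theorem}[Quantum Rabi model]\label{thm:rabi}
Let $J$ be given by \eqref{J} and \eqref{rabi}.

\emph{(a)} There are real functions $\cP_j(L,\vartheta)$, $j\ge1$, polynomial of degree at most $(j-1)/2$ in $L$ and trigonometric polynomial of degree at most $j$ in $\vartheta$, such that for every integer $M\ge1$
\begin{equation}\label{full}
\lambda_n(J)=n-a_1^2+\sum_{j=1}^{M-1}\frac{(-1)^{jn}}{n^{j/4}}\,\cP_j(\ln n,\vartheta_n)+\ord\bigl(n^{-M/4}(\ln n)^{(M-1)/2}\bigr).
\end{equation}

\emph{(b)} The expansion begins with
\begin{equation}\label{explicit}
\begin{split}
\lambda_n(J)=n-a_1^2+\varrho_n\cos\vartheta_n
&+\frac{\varrho_n}{a_1\sqrt n}\Bigl(\frac{\pi\rho^2}{48}(\cos3\vartheta_n-3\cos\vartheta_n)-\eta_n\sin\vartheta_n\Bigr)\\
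&-\frac{\rho^2\sin2\vartheta_n}{2\pi n}+\ord(n^{-5/4}\ln^2n),
\end{split}
\end{equation}
where, with $\gamma_E$ denoting Euler's constant,
\[
\eta_n\coloneqq\frac{\rho^2}4\bigl(\ln(16a_1\sqrt n)+\gamma_E\bigr)-a_1^2-\frac23a_1^4-\frac1{32}.
\]
\end{theorem}

Since $\vartheta_n$ is dense modulo $2\pi$, this gives the exact size of the remainder in \eqref{BZ}:
\[
\limsup_{n\to\infty}\frac{n^{3/4}}{\ln n}\,\bigl|\lambda_n(J)-n+a_1^2-\varrho_n\cos\vartheta_n\bigr|=\frac{|\rho|^3}{8a_1\sqrt{2\pi a_1}}.
\]

\begin{corollary}\label{cor}
Let $\rho\ne0$. The number of integers $1\le n\le X$ for which $[n,n+1)$ contains exactly one eigenvalue of $J+a_1^2$ is $\frac{4a_1}\pi\sqrt X+\ord(1)$.
\end{corollary}

\subsection{Comments}
\subsubsection{}
Before \cite{BZ}, Yanovich \cite{Y} had shown that $\lambda_n(J)=n-a_1^2+\ord(n^{-1/16})$; see also \cite{BZ17}. The oscillating term in \eqref{BZ} is the one predicted by first order perturbation theory in $\rho$ \cite{FKU,Ir}. That approximation cannot detect the logarithm in \eqref{explicit}, which is cubic in $\rho$.

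\subsubsection{}
To our knowledge \eqref{BZ} is the most precise published formula, and it is the one used in the recent work \cite{LLSB}. A ``second-order approximation'', by Alsayed Houssein, Boutet de Monvel, Charif and Zielinski, is announced in the conference abstract \cite{Zi}. That abstract states no formula, so we cannot compare it with \eqref{explicit}.

\subsubsection{}
In his work on Braak's conjecture \cite{Bra}, Rudnick \cite{Ru} deduced from \eqref{BZ} that most unit intervals contain either two shifted eigenvalues of a given parity or none. His theorem bounds the count in Corollary~\ref{cor} by $\ord(X^{3/4+\osmall(1)})$. The conjecture itself fails for some parameters but holds for all large $n$; see \cite{BL}.

\subsubsection{}
The proof in \cite{BZ} rests on a trace estimate and a Tauberian argument. We instead reduce the eigenvalue equation to a first order differential system whose levels cross, and expand its monodromy. Each crossing is handled by Zener's model \cite{Ze}. Normal forms to all orders at avoided crossings, and the resulting Bohr--Sommerfeld phases, are developed in \cite{CLP,CdV}. The weak coupling version needed here is simpler, and we prove it directly. The leading order transfer matrices are familiar from classically driven two-level systems \cite{SAN}. The Bargmann system of Section~\ref{sec:rabi} is the starting point of \cite{Bra}, and its monodromy was related to the spectrum in \cite{CAQ}.

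\subsection{Quantum Rabi type models}

From now on $v$ is any real sequence of period $N\ge2$. Subtracting a constant from $J$, we assume that its mean is zero. Thus
\[
v(k)=\sum_{m\in\Z/N\Z}c_m\ee^{\ii\omega_mk},\qquad c_0=0,\quad c_{-m}=\overline{c_m},\qquad\omega_m\coloneqq\frac{2\pi m}N,\quad\xi_m\coloneqq\frac{\pi m}N.
\]
We use two hypotheses on the real sequence $a(k)$.

\begin{assA}
Here $0<\gamma<1$, and $p\ge2$ is an integer with $\beta\coloneqq p(1-\gamma)-\gamma\ge\gamma$. For large $k$ the entries $a(k)$ are the values of a $C^p$ function which satisfies $ct^\gamma\le a(t)\le Ct^\gamma$ with $c>0$, and $|a^{(q)}(t)|\le Ct^{\gamma-q}$ for $1\le q\le p$, when $t$ is large.
\end{assA}

\begin{assB}
Here $0<\gamma\le\frac12$, $ck^\gamma\le a(k)\le Ck^\gamma$ with $c>0$, $\delta a(k)=\ord(k^{\gamma-1})$ and $\delta^2a(k)=\ord(k^{\gamma-2})$, where $\delta a(k)\coloneqq a(k+1)-a(k)$.
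\end{assB}

Assumption (B) is hypothesis (H1) of \cite{BZ}. Assume (A$_p$). For large $\lambda$, let $\kk(\xi,\lambda)$ be the unique solution in $[\lambda/2,2\lambda]$ of
\begin{equation}\label{kk}
\kk+2a(\kk-\tfrac12)\cos\xi=\lambda.
\end{equation}
For $1\le m\le N-1$ define an action, phases and amplitudes by
\begin{gather*}
\cI(\lambda)\coloneqq\frac1\pi\int_0^\pi\kk(\xi,\lambda)\,\dd\xi,\qquad
\phi_m(\lambda)\coloneqq2\int_0^{\xi_m}\bigl(\cI(\lambda)-\kk(\xi,\lambda)\bigr)\dd\xi,\\
\theta_m(n,\lambda)\coloneqq\phi_m(\lambda)-\omega_mn-\frac\pi4,\qquad
\cA_m(\lambda)\coloneqq\bigl(2\pi a\sin\xi_m\,(1+2a'\cos\xi_m)\bigr)^{-1/2}.
\end{gather*}
In $\cA_m$, the functions $a$ and $a'$ are evaluated at $\kk(\xi_m,\lambda)-\frac12$. Since $\cI'(\lambda)\to1$, the equation $\cI(\mu_n)=n$ defines $\mu_n$ for large $n$. We abbreviate $\theta_m(n)\coloneqq\theta_m(n,\mu_n)$.

\begin{theorem}[Quantum Rabi type model]\label{thm:three}
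\emph{(a)} Under \emph{(A$_p$)},
\begin{equation}\label{three}
\lambda_n(J)=\mu_n+\mathfrak r(n)+\ord(n^{-\gamma}),\qquad
\mathfrak r(n)\coloneqq\sum_{m=1}^{N-1}\frac{\cA_m(\mu_n)}{\cI'(\mu_n)}\Re\bigl(c_m\ee^{-\ii\theta_m(n)}\bigr).
\end{equation}

\emph{(b)} Under \emph{(B)},
\begin{equation}\label{threeB}
\begin{split}
\lambda_n(J)={}&n+a(n-1)^2-a(n)^2\\
&+\sum_{m=1}^{N-1}c_m\ee^{\ii(\omega_mn+2a(n)\delta a(n)\sin\omega_m)}\,\frac{\cos(4a(n)\sin\xi_m-\frac\pi4)}{\sqrt{2\pi a(n)\sin\xi_m}}+\ord(n^{-\gamma}).
\end{split}
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{BZ} is \eqref{threeB} with remainder $\ord(n^{-\gamma+\varepsilon})$, under the extra hypothesis that $\max|v|<\frac12$ if $N=2$ and $\max|v|<1/(\pi\sqrt N)$ if $N\ge3$.

\begin{theorem}[Power-like entries]\label{thm:power}
Let $a(k)=a_1k^\gamma$ with $a_1>0$ and $0<\gamma<1$.

\emph{(a)} For every $M>0$ there is a finite sum, over integers $j\ge1$, $r\ge0$ and $0\le l\le(j-1)/2$, such that
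\[
\lambda_n(J)=\mu_n+\sum_{j,r,l}\frac{(\ln n)^l}{n^{j\gamma/2+r(1-\gamma)}}\,\cP_{jrl}\bigl(\theta_1(n),\dots,\theta_{N-1}(n)\bigr)+\ord(n^{-M}).
\]
Each $\cP_{jrl}$ is a real trigonometric polynomial. Its frequencies $q\in\Z^{N-1}$ satisfy $|q|_1\le j$ and $|q|_1\equiv j\pmod2$, where $|q|_1\coloneqq\sum_m|q_m|$.

\emph{(b)} If $N=3$ and $v\ne0$, the remainder in \eqref{three} is not $\osmall(n^{-\gamma})$.
\end{theorem}

We make no claim for $\gamma=1$, the regime of the two-photon model \cite{BZ24}.

\subsection{Plan of the paper}
Section~\ref{sec:scheme} states Propositions~\ref{prop:mono} and~\ref{prop:red} and shows the implications
\[
\begin{rcases}\text{Proposition~\ref{prop:mono} (monodromy)}\\ \text{Proposition~\ref{prop:red} (reduction)}\end{rcases}
\implies\text{Proposition~\ref{prop:quant}}\implies\text{Theorems~\ref{thm:three} and~\ref{thm:power}}.
\]
The reduction is proved in Section~\ref{sec:red} and the monodromy formula in Section~\ref{sec:mono}. Section~\ref{sec:rabi} contains the proofs of Theorem~\ref{thm:rabi} and Corollary~\ref{cor}.

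\subsection{Notations}
\begin{itemize}
\item $D\coloneqq-\ii\partial_\xi$, $\sigma_1\coloneqq\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3\coloneqq\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\item Coordinates in $\mathbb C^N$ are indexed by $\Z/N\Z$. The matrix units are $E_{jl}$, and $(\Pi x)_j\coloneqq x_{j+1}$.
\item A matrix function $X$ is \emph{covariant} if $X(\xi+2\pi/N)=\Pi X(\xi)\Pi^{-1}$.
\item \emph{Smooth} means $C^\infty$ in $\xi$, in $h\in[0,h_0]$, and in any auxiliary parameters. These range over a compact box, on which all estimates are uniform. A smooth $X$ has Taylor series $\sum_kh^kX_k$ at $h=0$.
\item By Borel's lemma every formal series in $h$ with smooth coefficients is the Taylor series of a smooth function, which can be taken covariant if the coefficients are. We use the same letter for both. Formal identities then hold modulo $\ord(h^\infty)$, together with their derivatives.
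\end{itemize}

\section{Scheme of the proof of Theorems~\ref{thm:three} and~\ref{thm:power}}\label{sec:scheme}
\subsection{Systems with crossings}

Consider a system in $\mathbb C^N$,
\begin{equation}\label{sys}
Dg=\bigl(h^{-1}K_0(\xi)+B(\xi,h)\bigr)g,\qquad K_0=\diag(y_j),\quad y_j(\xi)\coloneqq y(\xi+\omega_j),
\end{equation}
where $y(\xi)=Y(\cos\xi)$ with $Y$ real and smooth on $[-1,1]$. We use two conditions:
\begin{enumerate}
\item[(S1)] $B$ is smooth and covariant, and $B_0=B|_{h=0}$ has zero diagonal;
\item[(S2)] $Y'<0$ on $[-1,1]$.
\end{enumerate}
Let $T(\xi,\xi')$ be the propagator from $\xi'$ to $\xi$. Since $K_0$ is real and diagonal, Gronwall's inequality bounds $T$ on bounded intervals, uniformly in $h$. Put
\[
\bar y\coloneqq\frac1\pi\int_0^\pi y,\qquad\Psi(\xi)\coloneqq\int_0^\xi(y-\bar y),\qquad\xi_*\coloneqq-\frac\pi{2N},\qquad\mathcal M\coloneqq\Pi^{-1}T\bigl(\xi_*+\tfrac{2\pi}N,\xi_*\bigr).
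\]
The function $\Psi$ is odd and $2\pi$-periodic.

Under (S2), for $j\ne l$ one has $y_j(\xi)=y_l(\xi)$ exactly when $2\xi+\omega_j+\omega_l\in2\pi\Z$. In $[\xi_*,\xi_*+2\pi/N]$ this can happen only at $\xi_0=0$ and $\xi_1=\pi/N$. The pairs which cross at $\xi_\iota$, $\iota\in\{0,1\}$, are the disjoint pairs
\[
(j_m,l_m)\coloneqq\bigl(\lfloor m/2\rfloor,-\lceil m/2\rceil\bigr),\qquad1\le m\le N-1,\quad m\equiv\iota\pmod2.
\]
They satisfy $\xi_\iota+\omega_{j_m}=\xi_m$ and $\xi_\iota+\omega_{l_m}=-\xi_m$.

\begin{proposition}[monodromy]\label{prop:mono}
Assume \emph{(S1)} and \emph{(S2)}. Then, as $h\to0$,
\[
\mathcal M=\ee^{2\pi\ii\bar y/(Nh)}\,U\,\Pi^{-1}S^{(1)}S^{(0)}\,U^{-1}+\ord(h^\infty),
\]
where $U$ and $U^{-1}$ are bounded. The diagonal entries of $S^{(\iota)}$ are smooth and equal $1$ at $h=0$. The only other entries which can be non-zero are, for $m\equiv\iota\pmod2$,
\begin{equation}\label{S}
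S^{(\iota)}_{j_ml_m}=h^{\frac12-\ii\nu_m}\alpha_m^+\ee^{\ii\chi_m},\qquad
S^{(\iota)}_{l_mj_m}=h^{\frac12+\ii\nu_m}\alpha_m^-\ee^{-\ii\chi_m},\qquad
\chi_m\coloneqq-\frac{2\Psi(\xi_m)}h-\frac\pi4.
\end{equation}
Here $\nu_m$ and $\alpha_m^\pm$ are smooth, and at $h=0$
\[
\nu_m=0,\qquad\alpha_m^+=\ii\sqrt{\pi/y'(\xi_m)}\,B_0(\xi_\iota)_{j_ml_m},\qquad\alpha_m^-=\ii\sqrt{\pi/y'(\xi_m)}\,B_0(\xi_\iota)_{l_mj_m}.
\]
\end{proposition}

\subsection{Reduction to a system}

Assume (A$_p$). To identify the index of an eigenvalue we deform $J$. For $t=(t_1,t_2)\in[0,1]^2$, let $J_t$ be \eqref{J} with $a,v$ replaced by $t_1a,t_2v$. For large $\lambda$ put
\begin{equation}\label{local}
h\coloneqq\frac1{a(\lambda-\frac12)},\qquad\epsilon_q\coloneqq\frac{h^{1-q}}{q!}a^{(q)}(\lambda-\tfrac12),\qquad A(y)\coloneqq1+\sum_{q=1}^{p-1}\epsilon_qy^q.
\end{equation}
Thus $h\asymp\lambda^{-\gamma}$ and $\epsilon_q=\ord(\lambda^{q(\gamma-1)})$. We regard $t$, and $\epsilon=(\epsilon_1,\dots,\epsilon_{p-1})$ in a small box around $0$, as auxiliary parameters. Let $Y(c)\in[-3,3]$ solve $Y+2t_1cA(Y)=0$. Then $y=Y(\cos\xi)$ satisfies
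\[
y'=\frac{2t_1A(y)\sin\xi}{w},\qquad w(\xi)\coloneqq1+2t_1A'(y(\xi))\cos\xi,
\]
and (S2) holds when $t_1=1$.

\begin{proposition}[reduction]\label{prop:red}
There is a matrix $B$, smooth in $(\xi,h,\epsilon,t)$ and satisfying \emph{(S1)}, with the following properties.

\emph{(a)} $B_0=0$ if $t_2=0$. If $t_1=1$ and $y_j(\xi)=y_l(\xi)$, then $B_0(\xi)_{jl}=-t_2c_{l-j}/w(\xi+\omega_j)$.

\emph{(b)} Let $\lambda$ be a sufficiently large eigenvalue of $J_t$, and let $h,\epsilon$ be given by \eqref{local}. Then there is a unit vector $x$ such that $\mathcal Mx=\ee^{-2\pi\ii\lambda/N}x+\ord(\lambda^{-\beta})$, uniformly in $t$.
\end{proposition}

\subsection{The quantization rule}

For $S$ near $I$, let $\zeta(S)$ be the eigenvalue of $\Pi^{-1}S$ near $1$. The eigenvalues of $\Pi$ are simple, so $\cL(S)\coloneqq\frac{\ii N}{2\pi}\ln\zeta(S)$ is holomorphic near $I$. First order perturbation theory at the eigenvector $(1,\dots,1)$ gives
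\begin{equation}\label{L1}
\cL(I+X)=\frac\ii{2\pi}\sum_{j,l}X_{jl}+\ord(\|X\|^2).
\end{equation}
Take $t=(1,1)$, and let $\Sigma^{(\iota)}(n,\lambda)$ be the matrix $S^{(\iota)}$ with each $\chi_m$ replaced by $\theta_m(n,\lambda)$.

\begin{proposition}\label{prop:quant}
Under \emph{(A$_p$)}, the eigenvalue $\lambda=\lambda_n(J)$ satisfies
\begin{equation}\label{quant}
\cI(\lambda)=n+\cL\bigl(\Sigma^{(1)}(n,\lambda)\Sigma^{(0)}(n,\lambda)\bigr)+\ord(n^{-\beta}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kk_t$ and $\cI_t$ be defined with $t_1a$ in place of $a$. By Taylor's formula, $\lambda+y(\xi)/h$ solves the equation for $\kk_t$ up to $\ord(\lambda^{\gamma-p+p\gamma})=\ord(\lambda^{-\beta})$. The derivative of that equation with respect to $\kk$ tends to $1$, so
\begin{equation}\label{kky}
\kk_t=\lambda+y/h+\ord(\lambda^{-\beta}),\qquad\cI_t(\lambda)=\lambda+\bar y/h+\ord(\lambda^{-\beta}).
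\end{equation}
For $t_1=1$ this also gives $\phi_m(\lambda)-\frac\pi4=\chi_m+\ord(\lambda^{-\beta})$.

\step1{the index} Move $t$ along the segments from $(0,0)$ to $(1,0)$ and from $(1,0)$ to $(1,1)$. On the first one $B=\ord(h)$, so $\mathcal M^N=\ee^{2\pi\ii\bar y/h}I+\ord(h)$. On the second, Proposition~\ref{prop:mono} gives the same relation with error $\ord(h^{1/2})$. By Proposition~\ref{prop:red} and \eqref{kky}, every large eigenvalue $\lambda$ of $J_t$ therefore satisfies $\operatorname{dist}(\cI_t(\lambda),\Z)=\osmall(1)$, uniformly along the path.

As $\gamma<1$, the operator $J_t-J_{(0,0)}$ has relative bound zero with respect to $J_{(0,0)}=\diag(k)$. Hence $\lambda_n(J_t)$ is continuous in $t$, and $\lambda_n(J_t)\ge n/2-C$. For large $n$, the function $t\mapsto\cI_t(\lambda_n(J_t))$ is thus continuous, stays close to $\Z$, and starts at $n$. We conclude that
\begin{equation}\label{index}
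\cI(\lambda_n(J))=n+\osmall(1).
\end{equation}

\step2{the correction} Conjugating by $\diag(\ee^{\ii n\omega_j})$ multiplies $\Pi^{-1}$ by $\ee^{-2\pi\ii n/N}$ and replaces $\chi_m$ by $\chi_m-\omega_mn$ in \eqref{S}. By Propositions~\ref{prop:mono} and~\ref{prop:red}, there is then a unit vector $x'$ with
\[
\Pi^{-1}\Sigma^{(1)}\Sigma^{(0)}x'=\ee^{-2\pi\ii(\cI(\lambda)-n)/N}x'+\ord(n^{-\beta}).
\]
The matrix on the left tends to $\Pi^{-1}$, so it is diagonalizable in a uniformly well conditioned basis. The scalar on the right is therefore within $\ord(n^{-\beta})$ of one of its eigenvalues. By \eqref{index}, this eigenvalue is the one near $1$, and taking logarithms gives \eqref{quant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:three}

(a) Insert \eqref{S} and Proposition~\ref{prop:red}(a) into \eqref{L1}, using $l_m-j_m=-m$. This gives
\[
\cL(\Sigma^{(1)}\Sigma^{(0)})=\sum_{m=1}^{N-1}\frac{\sqrt h}{w(\xi_m)\sqrt{\pi y'(\xi_m)}}\Re\bigl(c_m\ee^{-\ii\theta_m(n,\lambda)}\bigr)+\ord(h).
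\]
The coefficient equals $(2\pi h^{-1}A(y)\,w\sin\xi_m)^{-1/2}$, evaluated at $\xi_m$. By \eqref{kky} and Taylor's formula for $a$ and $a'$, it is $\cA_m(\lambda)(1+\ord(h\lambda^{-\beta}))$. Differentiating \eqref{kk} gives $\partial_\lambda\kk=(1+2a'\cos\xi)^{-1}$, whence
\[
\cI'-1=\ord(\lambda^{\gamma-1}),\quad\cI''=\ord(\lambda^{\gamma-2}),\quad\phi_m'=\ord(\lambda^{\gamma-1}),\quad\cA_m'=\ord(\lambda^{-1-\gamma/2}).
\]
Thus \eqref{quant} first yields $\lambda_n(J)-\mu_n=\ord(n^{-\gamma/2})$. At a cost of $\ord(n^{-1})$ we may then replace $\lambda$ by $\mu_n$ in the sum, and $\cI(\lambda)-n$ by $\cI'(\mu_n)(\lambda-\mu_n)$. Since $\beta\ge\gamma$, \eqref{three} follows.

(b) Choose $\psi\in C_0^\infty(-1,1)$ with $\sum_k\psi(t-k)=1$, and interpolate by
\[
a(t)\coloneqq\sum_k\psi(t-k)\bigl(a(k)+(t-k)\delta a(k)\bigr).
\]
On $[k,k+1]$ this equals $a(k)+(t-k)\delta a(k)+\psi(t-k-1)(t-k-1)\delta^2a(k)$. So (A$_2$) holds, with $\beta=2-3\gamma\ge\gamma$, and $a'(k)=\delta a(k)+\ord(k^{\gamma-2})$.

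With $a,a'$ evaluated at $\lambda-\frac12$, equation \eqref{kk} gives the following, modulo $\ord(\lambda^{3\gamma-2})$:
\[
\kk=\lambda-2a\cos\xi+4aa'\cos^2\xi,\qquad\cI=\lambda+2aa',\qquad\phi_m=4a\sin\xi_m-2aa'\sin\omega_m.
\]
Hence $\mu_n=n+a(n-1)^2-a(n)^2+\ord(n^{-\gamma})$. In particular $\mu_n=n+\ord(1)$, and
\[
\phi_m(\mu_n)=4a(n)\sin\xi_m-2a(n)\delta a(n)\sin\omega_m+\ord(n^{-\gamma}).
\]
Also $\cA_m(\mu_n)/\cI'(\mu_n)=(2\pi a(n)\sin\xi_m)^{-1/2}+\ord(n^{-\gamma})$. This expression is invariant under $m\mapsto N-m$, so the real parts in \eqref{three} may be replaced by $\frac12c_m(\ee^{-\ii\theta_m}+\ee^{\ii\theta_{N-m}})$. The result is \eqref{threeB}.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

(a) Assumption (A$_p$) holds for all large $p$, and we choose $p$ with $\beta\ge M$. Put $\tau\coloneqq\lambda-\frac12$ and $\kappa\coloneqq a_1\tau^{\gamma-1}$. Then $h^{-1}=\tau\kappa$ and $\epsilon_q=\binom\gamma q\kappa^q$. Let $\mathcal C$ be the linear span of the functions
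\[
\tau^{-j\gamma/2-r(1-\gamma)}(\ln\tau)^l\,\ee^{\ii q\cdot\theta(n,\lambda)},
\]
with $j,r,l,q$ restricted as in the theorem. This space is stable under products and under multiplication by $\tau^{-\gamma}$ and $\tau^{\gamma-1}$, hence by $\tau^{-1}$.

Expand the smooth functions of Proposition~\ref{prop:mono} in $h$ and $\kappa$, and expand $h^{\pm\ii\nu_m}=\exp(\pm\ii\nu_m\ln h)$, where $\nu_m=\ord(h)$. The entries of $\Sigma^{(\iota)}-I$ are seen to lie in $\mathcal C$ modulo $\ord(\tau^{-M})$. Since $\cL$ is holomorphic and $\cL(I)=0$, \eqref{quant} becomes
\[
\cI(\lambda)=n+\cR(n,\lambda)+\ord(n^{-M}),\qquad\cR\in\mathcal C.
\]

The function $h(\kk-\lambda)$ solves $y+2(1+\kappa y)^\gamma\cos\xi=0$, so it is analytic in $\kappa$ near $0$. Therefore $\cI-\lambda$ and $\phi_m$ are products of $\tau\kappa$ and analytic functions of $\kappa$. Their derivatives in $\lambda$ are power series in $\kappa$ without constant term. It follows that $\mathcal C$ is stable under $\partial_\lambda$, modulo arbitrarily high powers of $\tau^{-1}$.

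By Taylor's formula, for $L$ large enough, $\delta\coloneqq\lambda_n(J)-\mu_n=\ord(n^{-\gamma/2})$ satisfies
\[
\delta=\cR(n,\mu_n)+\sum_{i=1}^L\frac{\delta^i}{i!}\,\partial_\lambda^i(\cR-\cI+\lambda)\big|_{\lambda=\mu_n}+\ord(n^{-M}).
\]
The coefficients of the $\delta^i$ are $\ord(n^{\gamma-1})$, so each substitution of this equation into itself gains a factor $n^{\gamma-1}$. After finitely many substitutions, $\delta$ is given by an element of $\mathcal C$ at $\lambda=\mu_n$, up to $\ord(n^{-M})$.

Finally, the equation $\cI(\mu_n)=n$ shows that $(\mu_n-\frac12)/n$ is a power series in $n^{\gamma-1}$ and $n^{-1}$ with constant term $1$. Re-expanding the powers and logarithms of $\tau$ and taking real parts proves (a).

(b) Take $\beta>\gamma$, and keep the terms of order $h$ in the computation of Section~\ref{sec:three}. We obtain
\[
a_1n^\gamma\bigl(\lambda_n(J)-\mu_n-\mathfrak r(n)\bigr)=\mathcal T(\theta_1(n),\theta_2(n))+\osmall(1),
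\]
where $\mathcal T$ is a trigonometric polynomial whose frequencies satisfy $|q|_1\in\{0,2\}$.

The frequency $(2,0)$ comes only from the square of the entry $(j_1,l_1)=(0,-1)$ of $\Sigma^{(1)}$. The eigenvalues of $\Pi^{-1}(I+\sigma E_{0,-1})$ solve $\zeta^3=1+\sigma\zeta$, so
\[
\cL(I+\sigma E_{0,-1})=\frac\ii{2\pi}\Bigl(\sigma-\frac{\sigma^2}6\Bigr)+\ord(\sigma^3).
\]
Since $v\ne0$ forces $c_1\ne0$, the coefficient of $\ee^{2\ii\theta_1}$ in $\mathcal T$ is non-zero. It remains to show that this coefficient is the Ces\`aro limit of $\ee^{-2\ii\theta_1(n)}\mathcal T(\theta(n))$.

Let $q\ne0$ be a frequency of $\ee^{-2\ii\theta_1}\mathcal T$. If $q_1+2q_2\not\equiv0\pmod3$, then the ratio of consecutive terms of $\ee^{\ii q\cdot\theta(n)}$ tends to a limit different from $1$, so the means tend to $0$. Otherwise $q_1+q_2\ne0$, because the only non-zero frequencies with $q_1+q_2=0$ are $(-1,1)$ and $(-2,2)$. In that case $f(n)\coloneqq q\cdot\phi(\mu_n)$, as a function of a real variable, satisfies $f'\sim Cn^{\gamma-1}$ and $f''\sim C(\gamma-1)n^{\gamma-2}$ with $C\ne0$. Thus $f'$ tends monotonically to $0$ and $n|f'|\to\infty$. By Fej\'er's theorem \cite[Chapter 1, \S2]{KN}, the means of $\ee^{\ii f(n)}$ tend to $0$.\qed

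\section{Proof of Proposition~\ref{prop:red}}\label{sec:red}

Let $J_tu=\lambda u$ with $\|u\|=1$. Extend $u$ and $a$ by zero to $k\le0$, so that the eigenvalue equation holds on all of $\Z$.

\subsection{Localization of the eigenvector}
Put $\ell(k)\coloneqq\lambda^\gamma+|k-\lambda|$. Then $\ell(k\pm1)\le2\ell(k)$ and $|a(k)|\le C(\lambda^\gamma+\ell(k)^\gamma)$. The eigenvalue equation gives, for real $q\ge0$,
\[
\|\ell^{q+1}u\|\le C_q\bigl(\lambda^\gamma\|\ell^qu\|+\|\ell^{q+\gamma}u\|\bigr).
\]
Since $\gamma<1$, all these norms are finite, by induction in steps of $1-\gamma$. Since $\ell\ge\lambda^\gamma$, the last term can be absorbed into the left side when $\lambda$ is large. Hence, for each integer $q\ge0$ and large $\lambda$,
\begin{equation}\label{loc}
\|\ell^qu\|\le C_q\lambda^{q\gamma}.
\end{equation}

\subsection{Fourier transform}
For all $k\in\Z$ we have
\begin{equation}\label{taylor}
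\bigl|a(k)-h^{-1}A\bigl(h(k+\tfrac12-\lambda)\bigr)\bigr|\le C\lambda^{\gamma-p}(1+|k-\lambda|)^p.
\end{equation}
For $k\ge\lambda/2$ this is Taylor's formula. For $k<\lambda/2$, each term on the left is separately bounded by the right side.

Define $f=(f_j)$ by $f_j(\xi)\coloneqq\sum_ku(k)\ee^{\ii\omega_jk}\ee^{\ii(k-\lambda)\xi}$. Then
\begin{equation}\label{twist}
f(\xi+2\pi/N)=\ee^{-2\pi\ii\lambda/N}\Pi f(\xi).
\end{equation}
Write $\|f\|_q\coloneqq\sum_{i\le q}\|(hD)^if\|_{L^2(-\pi,\pi)}$. By Parseval's identity, \eqref{loc} and \eqref{taylor},
\begin{equation}\label{Pf}
\|f\|_0=\sqrt{2\pi N},\qquad\|f\|_q\le C_q,\qquad\|Pf\|_q\le C_qh\lambda^{-\beta},
\end{equation}
where
\[
P\coloneqq hD+t_1\sum_\pm\diag\bigl(\ee^{\pm\ii(\xi+\omega_j)}\bigr)A\bigl(hD\pm\tfrac h2\bigr)+ht_2(c_{l-j})_{j,l}=\sum_{q=0}^{p-1}P_q\,(hD)^q.
\]
The coefficients $P_q$ are smooth and covariant. Moreover $P_1-I$ and the $P_q$ with $q\ge2$ are $\ord(|\epsilon|)$, together with their $\xi$-derivatives.

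\subsection{Division by a first order operator}
Given a matrix function $K$, define matrices $K^{[q]}$ and differential operators $Q_q$ by
\[
K^{[0]}=I,\quad K^{[q+1]}=K^{[q]}K+hD(K^{[q]}),\qquad Q_0=0,\quad Q_{q+1}=hD\circ Q_q+K^{[q]}.
\]
By induction, $(hD)^q=Q_q\circ(hD-K)+K^{[q]}$.

We solve $\sum_qP_qK^{[q]}=0$ by a formal series $K=\sum_kh^kK_k$ with $K_0=\diag(y_j)$. At order $h^0$ the equation is the definition of $Y$. At order $h^k$, $k\ge1$, it expresses $w_{jl}(K_k)_{jl}$ in terms of $K_0,\dots,K_{k-1}$, where
\[
w_{jl}\coloneqq1+2t_1\cos(\xi+\omega_j)\,\frac{A(y_j)-A(y_l)}{y_j-y_l}=1+\ord(|\epsilon|).
\]
The quotient is a polynomial in $y_j,y_l$, and $w_{jl}=w_j\coloneqq w(\xi+\omega_j)$ where $y_j=y_l$. So the $K_k$ are uniquely determined, smooth and covariant. For $k=1$ the equation reads
\begin{align*}
w_{jl}(K_1)_{jl}&=-t_2c_{l-j}-t_1\bigl(\cos(\xi+\omega_j)A''(y_j)Dy_j+\ii\sin(\xi+\omega_j)A'(y_j)\bigr)\delta_{jl}\\
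&=-t_2c_{l-j}+\tfrac\ii2w_j'\delta_{jl}.
\end{align*}
Define
\[
B_{jl}\coloneqq\Bigl(\frac{w_j}{w_l}\Bigr)^{1/2}\frac{(K-K_0)_{jl}}h-\frac{\ii w_j'}{2w_j}\,\delta_{jl}.
\]
Since $c_0=0$, this matrix satisfies (S1) and assertion (a).

\subsection{End of the proof}
By construction $P=(I+Q)(hD-K)+\ord(h^\infty)$, where $I+Q=\sum_qP_qQ_q$. As $Q_1=I$, the operator $Q$ is a polynomial in $hD$ of degree less than $p$ whose coefficients are $\ord(|\epsilon|)$ with their derivatives. By \eqref{Pf}, the function $r\coloneqq(hD-K)f$ satisfies
\[
\|r\|_q\le C_q,\qquad\|r\|_q\le C_q|\epsilon|\,\|r\|_{q+p}+C_qh\lambda^{-\beta}.
\]
Since $|\epsilon|=\ord(\lambda^{\gamma-1})$, finitely many iterations give $\|r\|_0=\ord(h\lambda^{-\beta})$.

Consequently $g\coloneqq(w_j^{1/2}f_j)_j$ solves \eqref{sys} up to an error $\ord(\lambda^{-\beta})$ in $L^2(-\pi,\pi)$. By Duhamel's formula, $g(\xi)=T(\xi,\xi_*)g(\xi_*)+\ord(\lambda^{-\beta})$ on $[-\pi,\pi]$. As $\|g\|_0\asymp1$, we get $|g(\xi_*)|\asymp1$. Finally $g$ satisfies \eqref{twist}, so (b) holds with $x=g(\xi_*)/|g(\xi_*)|$.\qed

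\section{Proof of Proposition~\ref{prop:mono}}\label{sec:mono}
\subsection{Zener's model}

The following lemma is classical \cite{Ze}. We indicate the proof in order to fix the constants.

\begin{lemma}\label{lem:weber}
Let $\bb_\pm$ lie in a bounded subset of $\mathbb C$ and put $\nu\coloneqq\bb_+\bb_-$. The system
\begin{equation}\label{weber}
-\ii\partial_\tau Z=\begin{pmatrix}\tau/2&\bb_+\\\bb_-&-\tau/2\end{pmatrix}Z
\end{equation}
has fundamental solutions $Z_\pm=W_\pm(\tau)\ee^{\ii\tau^2\sigma_3/4}|\tau|^{\ii\nu\sigma_3}$ with the following properties.

\emph{(a)} As $\tau\to\pm\infty$, both $W_\pm$ have the same uniform, termwise differentiable expansion $W=I+\sum_{k\ge1}W_k\tau^{-k}$. For even $k$, $W_k$ is diagonal and its entries are $\nu$ times polynomials in $\nu$. For odd $k$, it is off-diagonal and its entries are $\bb_\pm$ times polynomials in $\nu$.

\emph{(b)} $Z_-=Z_+\cS$, where
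\begin{equation}\label{cS}
\cS_{11}=\cS_{22}=\ee^{-\pi\nu},\quad
\cS_{12}=\frac{\ii\sqrt{2\pi}\,\bb_+\ee^{-\ii\pi/4-\pi\nu/2}}{\Gamma(1+\ii\nu)},\quad
\cS_{21}=\frac{\ii\sqrt{2\pi}\,\bb_-\ee^{\ii\pi/4-\pi\nu/2}}{\Gamma(1-\ii\nu)}.
\end{equation}
\end{lemma}

\begin{proof}
The parabolic cylinder functions $\sD_\mu$ satisfy \cite[\S\S12.2, 12.8, 12.9]{DLMF}
\begin{gather*}
\sD_\mu'=-\tfrac z2\sD_\mu+\mu\sD_{\mu-1}=\tfrac z2\sD_\mu-\sD_{\mu+1},\qquad\sD_\mu(0)=\frac{2^{\mu/2}\sqrt\pi}{\Gamma(\frac{1-\mu}2)},\\
\sD_\mu(z)\sim z^\mu\ee^{-z^2/4}\sum_{k\ge0}\frac{(-1)^k(-\mu)_{2k}}{k!\,(2z^2)^k}\qquad(|\arg z|\le\pi/2),
\end{gather*}
the expansion being uniform for bounded $\mu$. With $\omega\coloneqq\ee^{\ii\pi/4}$, take
\[
Z_+(\tau)\coloneqq\ee^{-\pi\nu/4}\begin{pmatrix}\sD_{\ii\nu}(\bar\omega\tau)&-\bb_+\omega\,\sD_{-\ii\nu-1}(\omega\tau)\\\bb_-\bar\omega\,\sD_{\ii\nu-1}(\bar\omega\tau)&\sD_{-\ii\nu}(\omega\tau)\end{pmatrix},\qquad Z_-(\tau)\coloneqq\sigma_3Z_+(-\tau)\sigma_3.
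\]
The recurrences give \eqref{weber}, and the expansion gives (a) and $\det Z_\pm=1$. Computing $\cS=Z_+(0)^{-1}\sigma_3Z_+(0)\sigma_3$ with the duplication and reflection formulas for $\Gamma$ gives (b).
\end{proof}

\subsection{Diagonalization away from the crossings}\label{sec:diag}

A formal series $G=I+\sum_{k\ge1}h^kG_k(\xi)$ transforms \eqref{sys} into the system with matrix $h^{-1}K_0+R$, where $R=\sum_{k\ge0}h^kR_k$, if and only if $DG=h^{-1}[K_0,G]+BG-GR$. Equivalently, for all $k\ge0$,
\begin{equation}\label{hom}
[K_0,G_{k+1}]=R_k+DG_k-\sum_{i=0}^kB_{k-i}G_i+\sum_{i=1}^kG_iR_{k-i}.
\end{equation}
Consider the open set where the $y_j$ are distinct, and require $R$ to be diagonal and the $G_k$, $k\ge1$, to have zero diagonal. Then the diagonal part of \eqref{hom} determines $R_k$, and the off-diagonal part determines $G_{k+1}$. We denote this unique solution $G$ by $H$. By uniqueness it is covariant.

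Suppose that another series $\tilde H=I+\ord(h)$ diagonalizes \eqref{sys} on an interval in this set, and let $\Delta$ be its diagonal part. Then $\tilde H\Delta^{-1}$ also diagonalizes \eqref{sys} and has unit diagonal. Hence
\begin{equation}\label{unique}
\tilde H=H\Delta.
\end{equation}

\subsection{Normal form at a crossing}\label{sec:nf}

Let $[\xi_-,\xi_+]$ contain $\xi_\iota$ in its interior and contain no other point where two of the $y_j$ coincide. For $m\equiv\iota\pmod2$, the function $y_{j_m}-y_{l_m}$ vanishes only at $\xi_\iota$, where its derivative is $2y'(\xi_m)>0$. So there is a smooth $s_m$ with
\[
\frac{s_m(\xi)^2}2=\int_{\xi_\iota}^\xi(y_{j_m}-y_{l_m}),\qquad s_m'>0,\qquad s_m'(\xi_\iota)=\sqrt{2y'(\xi_m)}.
\]
We claim that \eqref{hom} has a smooth solution on the whole of $[\xi_-,\xi_+]$ with
\begin{equation}\label{R}
R=\sum_{m\equiv\iota}s_m'(\xi)\bigl(b_m^+(h)E_{j_ml_m}+b_m^-(h)E_{l_mj_m}\bigr),
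\end{equation}
where the $b_m^\pm$ do not depend on $\xi$.

Suppose that $G_i$ and $R_i$ are known for $i<k$, as well as the off-diagonal part of $G_k$. For $k=0$, the diagonal part of \eqref{hom} holds by (S1). For $k\ge1$, the diagonal of $B_0G_k-G_kR_0$ involves only the off-diagonal part of $G_k$, because $B_0$ and $R_0$ have zero diagonal. The diagonal part of \eqref{hom} therefore gives the derivative of the diagonal of $G_k$, and we integrate it with value $0$ at $\xi_\iota$.

Next choose the coefficients of $h^k$ in $b_m^\pm$ so that the entries $(j_m,l_m)$ and $(l_m,j_m)$ on the right of \eqref{hom} vanish at $\xi_\iota$. Each off-diagonal entry on the right is then smoothly divisible by the corresponding $y_j-y_l$. This determines the off-diagonal part of $G_{k+1}$ and proves the claim. For $k=0$ we find
\begin{equation}\label{b0}
b_m^+(0)=\frac{B_0(\xi_\iota)_{j_ml_m}}{\sqrt{2y'(\xi_m)}},\qquad b_m^-(0)=\frac{B_0(\xi_\iota)_{l_mj_m}}{\sqrt{2y'(\xi_m)}}.
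\end{equation}

Let $T_R$ be the propagator of $h^{-1}K_0+R$. Both $T$ and $T_R$ are bounded, so Duhamel's formula gives
\[
T(\xi_+,\xi_-)=G(\xi_+)T_R(\xi_+,\xi_-)G(\xi_-)^{-1}+\ord(h^\infty).
\]

\subsection{Passage through a crossing}

The system with matrix $h^{-1}K_0+R$ splits into scalar equations and $2\times2$ blocks. In the block $(j_m,l_m)$, factor out $\exp\frac\ii{2h}\int_{\xi_\iota}^\xi(y_{j_m}+y_{l_m})$ and put $\tau=s_m/\sqrt h$. The block becomes \eqref{weber} with $\bb_\pm=\sqrt h\,b_m^\pm$ and $\nu=\nu_m\coloneqq hb_m^+b_m^-$. Its propagator from $\tau_-<0$ to $\tau_+>0$ is $Z_+(\tau_+)\cS Z_-(\tau_-)^{-1}$.

Let $W$ and $\cS$ now denote the $N\times N$ matrices assembled from these blocks, with entry $1$ at each unpaired index. For $\xi\ne\xi_\iota$, Lemma~\ref{lem:weber}(a) shows that $W$ is a formal series in integer powers of $h$, equal to $I+\ord(h)$, with diagonal $I+\ord(h^2)$. It diagonalizes $h^{-1}K_0+R$. Hence \eqref{unique} applies to $GW$ near $\xi_\pm$, and we obtain
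\begin{equation}\label{pass}
T(\xi_+,\xi_-)=H(\xi_+)\,\Delta_+F_+\,\cS\,F_-^{-1}\Delta_-^{-1}\,H(\xi_-)^{-1}+\ord(h^\infty).
\end{equation}
Here $\Delta_\pm$ and $F_\pm$ are diagonal, $\Delta_\pm$ is smooth, and
\begin{equation}\label{DF}
\Delta_\pm=I+h\diag G_1(\xi_\pm)+\ord(h^2),\qquad
F_\pm=\exp\Bigl(\frac\ii h\int_{\xi_\iota}^{\xi_\pm}K_0\Bigr)\bigoplus_{m\equiv\iota}\Bigl|\frac{s_m(\xi_\pm)}{\sqrt h}\Bigr|^{\ii\nu_m\sigma_3},
\end{equation}
where the direct sum is again completed by entries $1$.

\subsection{End of the proof}

Put $\mathcal E(\xi)\coloneqq\diag\bigl(\ee^{\ii(\bar y\xi+\Psi(\xi+\omega_j))/h}\bigr)$. The exponential in \eqref{DF} equals $\mathcal E(\xi_\pm)\mathcal E(\xi_\iota)^{-1}$. With $\xi_\pm=\xi_\iota\pm\pi/(2N)$, formula \eqref{pass} therefore takes the form
\[
T(\xi_+,\xi_-)=(H\mathcal E)(\xi_+)\,S^{(\iota)}\,(H\mathcal E)(\xi_-)^{-1}+\ord(h^\infty).
\]
On the diagonal of $S^{(\iota)}$ the powers $h^{\pm\ii\nu_m/2}$ cancel, so these entries are smooth and equal $1$ at $h=0$. The entry $(j_m,l_m)$ is the product of the block entry $\cS_{12}$ and
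\[
\frac{(\Delta_+)_{j_mj_m}}{(\Delta_-)_{l_ml_m}}\,\Bigl|\frac{s_m(\xi_+)s_m(\xi_-)}h\Bigr|^{\ii\nu_m}\ee^{\ii(\Psi(-\xi_m)-\Psi(\xi_m))/h}.
\]
The entry $(l_m,j_m)$ is analogous. By \eqref{cS} and \eqref{b0}, these entries have the form \eqref{S}.

Finally, multiply the formulas for $\iota=0$ and $\iota=1$, and use
\[
(H\mathcal E)(\xi+2\pi/N)=\ee^{2\pi\ii\bar y/(Nh)}\,\Pi(H\mathcal E)(\xi)\Pi^{-1}.
\]
This proves the proposition with $U=(H\mathcal E)(\xi_*)$.\qed

\section{Proofs of Theorem~\ref{thm:rabi} and Corollary~\ref{cor}}\label{sec:rabi}
\subsection{Proof of Theorem~\ref{thm:rabi}(a)}

For $a(t)=a_1\sqrt t$, equation \eqref{kk} is quadratic in $(\kk-\frac12)^{1/2}$, and
\[
\kk=\lambda+2a_1^2\cos^2\xi-2a_1\cos\xi\,\bigl(\lambda-\tfrac12+a_1^2\cos^2\xi\bigr)^{1/2}.
\]
Hence $\cI(\lambda)=\lambda+a_1^2$, $\mu_n=n-a_1^2$ and, for $N=2$,
\[
\theta_1(n)=4a_1\int_0^1\bigl(n-\tfrac12-a_1^2s^2\bigr)^{1/2}\dd s-\pi n-\frac\pi4.
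\]
So $\theta_1(n)-\vartheta_n+\pi n$ is a power series in $n^{-1/2}$ without constant term. Insert this into Theorem~\ref{thm:power}(a), where $\ee^{-\ii q\pi n}=(-1)^{jn}$ because $q\equiv j\pmod 2$. We obtain an expansion of the form \eqref{full} to any prescribed order. Since $\vartheta_n$ is dense modulo $2\pi$, the $\cP_j$ do not depend on that order.\qed

\subsection{An exact equation for the eigenvalues}

To compute the coefficients we use an exact version of Proposition~\ref{prop:red}. Let $Ju=\lambda u$ with $u\ne0$ and $\lambda$ large. The entire function $f(z)\coloneqq\sum_{k\ge1}u(k)z^{k-1}/\sqrt{(k-1)!}$ satisfies
\[
(z+a_1)f'(z)=(\lambda-1-a_1z)f(z)+\rho f(-z).
\]
Put
\[
x\coloneqq\lambda+a_1^2,\quad\tilde x\coloneqq x-\tfrac12,\quad h\coloneqq\frac1{a_1\sqrt{\tilde x}},\quad\zeta\coloneqq\sqrt{\tilde x}\,\ee^{\ii\xi},\quad z\coloneqq\zeta(1+a_1^2\zeta^{-2})^{1/2},
\]
so that $z^2-a_1^2=\zeta^2$. Define $g=(g_0,g_1)$ by
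\[
g_0\coloneqq\zeta^{\frac12-\tilde x}\Bigl(\frac{z+a_1}\zeta\Bigr)^{1/2}f(z),\qquad g_1\coloneqq\zeta^{\frac12-\tilde x}\Bigl(\frac{z-a_1}\zeta\Bigr)^{1/2}f(-z).
\]
The square roots are principal, and $\ln\zeta=\frac12\ln\tilde x+\ii\xi$. Then
\[
\frac{\dd g}{\dd z}=\bigl(-a_1(1+\tilde x\zeta^{-2})\sigma_3+\rho\zeta^{-1}\sigma_1\bigr)g.
\]
Since $\dd z/\dd\xi=\ii\zeta^2/z$, we obtain
\begin{equation}\label{exactsys}
Dg=(1+a_1^4h^2\ee^{-2\ii\xi})^{-1/2}\bigl(-2h^{-1}\cos\xi\,\sigma_3+\rho\sigma_1\bigr)g,\qquad g(\xi+\pi)=-\ee^{-\ii\pi x}\sigma_1g(\xi).
\end{equation}
The matrix of this system has zero trace, so $\det(\sigma_1T(\pi,0))=-1$. One eigenvalue of $\sigma_1T(\pi,0)$ is $-\ee^{-\ii\pi x}$, so the other is $\ee^{\ii\pi x}$. Thus
\begin{equation}\label{exact}
2\ii\sin\pi x=\tr\bigl(\sigma_1T(\pi,0)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rabi}(b)}

The system \eqref{exactsys} satisfies (S1) and (S2) with $N=2$, $\Pi=\sigma_1$ and $y=-2\cos\xi$. Its only crossing in $[0,\pi]$ is at $\pi/2$. In the variable $t=\xi-\pi/2$,
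\[
K_0=2\sin t\,\sigma_3,\qquad B_0=\rho\sigma_1,\qquad B_1=a_1^4\ee^{-2\ii t}\sin t\,\sigma_3,\qquad s_1=4\sin(t/2).
\]

\step1{the normal form} Equation \eqref{hom} with $k=0$ gives $R_0=\rho\cos(t/2)\sigma_1$ and
\[
G_1=\begin{pmatrix}e(t)&-\rho q(t)\\\rho q(t)&\tilde e(t)\end{pmatrix},\qquad q(t)\coloneqq\frac{1-\cos(t/2)}{4\sin t}=\frac t{32}+\ord(t^3).
\]
For $k=1$, its diagonal part gives $\tilde e=-e$, $e(0)=0$ and
\[
-\ii e'=a_1^4\ee^{-2\ii t}\sin t+\rho^2q(t)\bigl(1+\cos\tfrac t2\bigr)=a_1^4\ee^{-2\ii t}\sin t+\frac{\rho^2}8\tan\frac t2.
\]
Its off-diagonal part at $t=0$ says that $R_1(0)$ is the off-diagonal part of $\ii G_1'(0)$. Therefore
\begin{equation}\label{consts}
e(\tfrac\pi2)+e(-\tfrac\pi2)=\ii\Bigl(\frac{\rho^2}4\ln2-\frac23a_1^4\Bigr),\qquad b_1^\pm=\frac\rho2\Bigl(1\mp\frac{\ii h}{32}\Bigr)+\ord(h^2),
\end{equation}
and $\nu\coloneqq\nu_1=\rho^2h/4+\ord(h^3)$.

\step2{the trace} Apply \eqref{pass} with $\xi_-=0$ and $\xi_+=\pi$. Here $F_\pm=\ee^{2\ii\sigma_3/h}(8/h)^{\ii\nu\sigma_3/2}$. Since $H(\pi)=\sigma_1H(0)\sigma_1$, the factors $H$ drop out of the trace in \eqref{exact}. We get
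\[
2\ii\sin\pi x=d_+\ee^{4\ii/h}(8/h)^{\ii\nu}\cS_{12}+d_-\ee^{-4\ii/h}(8/h)^{-\ii\nu}\cS_{21}+\ord(h^\infty),
\]
where $d_\pm=1\pm h\bigl(e(\frac\pi2)+e(-\frac\pi2)\bigr)+\ord(h^2)$ by \eqref{DF}. Now use \eqref{cS}, \eqref{consts} and $1/\Gamma(1\pm\ii\nu)=1\pm\ii\gamma_E\nu+\ord(\nu^2)$. With $\vartheta\coloneqq4/h-\pi/4$, the result is
\begin{equation}\label{sin}
\sin\pi x=\rho\sqrt{\frac{\pi h}2}\,\Bigl(\bigl(1-\tfrac18\pi\rho^2h\bigr)\cos\vartheta-h\,\eta(h)\sin\vartheta\Bigr)+\ord(h^{5/2}\ln^2h),
\end{equation}
where
\[
\eta(h)\coloneqq\frac{\rho^2}4\Bigl(\ln\frac{16}h+\gamma_E\Bigr)-\frac23a_1^4-\frac1{32}.
\]

\step3{inversion} Let $\lambda=\lambda_n(J)$ and write $x=n+\delta_n$. By part (a), $\delta_n=\ord(n^{-1/4})$. With $h_n\coloneqq1/(a_1\sqrt n)$ we have
\[
h=h_n(1+\ord(n^{-1})),\qquad\vartheta=\vartheta_n+a_1^2h_n(2\delta_n-1)+\ord(n^{-3/2}),\qquad\eta(h_n)-a_1^2=\eta_n.
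\]
So \eqref{sin} becomes
\[
\frac{\sin\pi\delta_n}\pi=\varrho_n\Bigl(\bigl(1-\tfrac18\pi\rho^2h_n\bigr)\cos\vartheta_n-h_n(\eta_n+2a_1^2\delta_n)\sin\vartheta_n\Bigr)+\ord(n^{-5/4}\ln^2n).
\]
In particular $\delta_n=\varrho_n\cos\vartheta_n+\ord(n^{-3/4}\ln n)$. Substitute this for $\delta_n$ on the right, and in the cubic term of
\[
\delta_n=\frac{\sin\pi\delta_n}\pi+\frac{\pi^2}6\delta_n^3+\ord(n^{-5/4}).
\]
Using $\varrho_n^2=\rho^2h_n/(2\pi)$ and $4\cos^3\vartheta_n=\cos3\vartheta_n+3\cos\vartheta_n$, we arrive at \eqref{explicit}.\qed

\subsection{Proof of Corollary~\ref{cor}}

For large $n$, the interval $[n,n+1)$ contains $\mathbf1_{\delta_n\ge0}+\mathbf1_{\delta_{n+1}<0}$ eigenvalues of $J+a_1^2$. Put $\tilde\delta_n\coloneqq(-1)^n\delta_n$, and assign it the sign $(-1)^n$ if it vanishes. The interval contains exactly one eigenvalue if and only if $\tilde\delta_n$ and $\tilde\delta_{n+1}$ have opposite signs. With $C\coloneqq\rho/\sqrt{2\pi a_1}$, formula \eqref{explicit} gives
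\[
\tilde\delta_n=Cn^{-1/4}\cos\vartheta_n+\ord(n^{-3/4}\ln n),\qquad\tilde\delta_{n+1}-\tilde\delta_n=-2a_1Cn^{-3/4}\sin\vartheta_n+\ord(n^{-1}).
\]
For large $n$, therefore, $\tilde\delta_n$ has the sign of $C\cos\vartheta_n$ when $|\cos\vartheta_n|\ge\frac14$, and it is strictly monotone on each run of indices with $|\cos\vartheta_n|\le\frac12$. So there is exactly one sign change for each large zero of $t\mapsto\cos(4a_1\sqrt t-\frac\pi4)$. This function has $\frac{4a_1}\pi\sqrt X+\ord(1)$ zeros in $[1,X]$.\qed

\begin{thebibliography}{99}
\bibitem{BL} M. T. Batchelor and Z.-M. Li, \emph{Spectral rigidity beyond Braak's conjecture in the quantum Rabi model}, arXiv:2611.38075.
\bibitem{BZ17} A. Boutet de Monvel and L. Zielinski, \emph{Asymptotic behavior of large eigenvalues for Jaynes--Cummings type models}, J. Spectr. Theory \textbf{7} (2017), 559--631.
\bibitem{BZ} A. Boutet de Monvel and L. Zielinski, \emph{Oscillatory behavior of large eigenvalues in quantum Rabi models}, Int. Math. Res. Not. IMRN (2021); arXiv:1711.03366.
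\bibitem{BZ24} A. Boutet de Monvel and L. Zielinski, \emph{Three-term asymptotic formula for large eigenvalues of the two-photon quantum Rabi model}, J. Spectr. Theory \textbf{14} (2024), 1337--1381.
\bibitem{Bra} D. Braak, \emph{Integrability of the Rabi model}, Phys. Rev. Lett. \textbf{107} (2011), 100401.
\bibitem{CAQ} B. Carneiro da Cunha, M. Carvalho de Almeida and A. Rabelo de Queiroz, \emph{On the existence of monodromies for the Rabi model}, arXiv:1508.01342.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld phases for avoided crossings}, preprint mp\_arc 04-288.
\bibitem{CLP} Y. Colin de Verdi\`ere, M. Lombardi and J. Pollet, \emph{The microlocal Landau--Zener formula}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{71} (1999), 95--127.
\bibitem{FKU} I. D. Feranchuk, L. I. Komarov and A. P. Ulyanenkov, \emph{Two-level system in a one-mode quantum field: numerical solution on the basis of the operator method}, J. Phys. A \textbf{29} (1996), 4035--4047.
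\bibitem{Ir} E. K. Irish, \emph{Generalized rotating-wave approximation for arbitrarily large coupling}, Phys. Rev. Lett. \textbf{99} (2007), 173601.
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, New York, 1974.
\bibitem{LLSB} Z.-M. Li, L.-J. Li, G. Sierra and M. T. Batchelor, \emph{Analytic level statistics of the quantum Rabi model}, arXiv:2610.41421.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.
\bibitem{Ru} Z. Rudnick, \emph{The quantum Rabi model: towards Braak's conjecture}, J. Phys. A \textbf{57} (2024), 285206.
\bibitem{SAN} S. N. Shevchenko, S. Ashhab and F. Nori, \emph{Landau--Zener--St\"uckelberg interferometry}, Phys. Rep. \textbf{492} (2010), 1--30.
\bibitem{Y} E. A. Yanovich, \emph{Asymptotics of eigenvalues of an energy operator in a problem of quantum physics}, Oper. Theory Adv. Appl. \textbf{227} (2013), 165--177.
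\bibitem{Ze} C. Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London A \textbf{137} (1932), 696--702.
\bibitem{Zi} L. Zielinski, \emph{Second-order approximation of large eigenvalues of the quantum Rabi model}, conference abstract.
\end{thebibliography}
\end{document}
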